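\documentclass[12pt,oneside,reqno,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\DA}{\operatorname{Diff}^{\omega}_{\rm area}(S^2)}
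\newcommand{\tO}{\widetilde{O}}
\newcommand{\ANG}[1]{\langle #1 \rangle}

\title[Analytic actions of hyperbolic manifold groups]
{Hyperbolic manifold groups acting analytically on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
By a theorem of Kapovich, there are closed hyperbolic manifolds of every
dimension whose fundamental groups act faithfully on the $2$-sphere by smooth
area-preserving diffeomorphisms. These actions are trivial on a disc.
In this paper, we construct faithful area-preserving actions which are
real-analytic, using automorphisms of real K3 surfaces.
In particular, we obtain such actions for closed hyperbolic manifolds of
dimensions $4$, $5$ and $6$, and for a finite cover of every non-compact
arithmetic hyperbolic manifold of dimension between $3$ and $9$.
\end{abstract}

\maketitle

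\tableofcontents

\section{Introduction} \label{sect:intro}

In \cite{Kap}, Kapovich embedded every finitely generated right-angled Artin
group in the group of smooth area-preserving diffeomorphisms of $S^2$.
He deduced that every arithmetic group of simplest type in $O(1,n)$ has a
subgroup of finite index which acts faithfully on $S^2$.
His construction uses twists with disjoint supports, and the resulting actions
fix a disc pointwise. It therefore gives no information on real-analytic
actions, the class in which the first obstructions to actions of higher rank
groups on surfaces were found \cite{Gh,FS,De}.
This leaves the following question, to which we have found no answer in the
literature.

\begin{question} \label{q:main}
Is there a closed hyperbolic manifold of dimension $n \geq 4$ whose
fundamental group acts faithfully on $S^2$ by real-analytic diffeomorphisms?
\end{question}

For $n \leq 3$ one can use M\"obius transformations.
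We show that the answer is yes for $n=4$, $5$ and $6$, even if the action is
required to preserve area. We do not decide the case $n \geq 7$.

The model for our construction is a general real surface $X$ of tri-degree
$(2,2,2)$ in $\BP^1 \times \BP^1 \times \BP^1$.
The covering involutions of its three projections to $\BP^1 \times \BP^1$ act
on the N\'eron--Severi group as the reflections in the sides of an ideal
triangle in $\BH^2$. They also act on the real locus $X(\R)$, which can be a
sphere, and they preserve the measure given there by the holomorphic $2$-form.
See \cite[\S 2.1]{CD2} for this example.

{\bf Notations.}
We write $\DA$ for the group of real-analytic diffeomorphisms of $S^2$ which
preserve the round area form. An arithmetic group of simplest type in $O(1,n)$
is defined by a quadratic form over a totally real number field
(see Section \ref{subsect:arith}).
The degree of this field is always denoted by $d$.

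We now state the main theorem and its consequences.

\begin{theorem}[see Theorem \ref{thm:MAIN} for details] \label{thm:intro}
Let $\Gamma \subset O(1,n)$ be an arithmetic group of simplest type, where
$n \geq 3$. If
\begin{equation} \label{eq:bound}
 (d+1)(n+1) \leq 21,
\end{equation}
then a subgroup of finite index in $\Gamma$ embeds in $\DA$.
\end{theorem}

The range allowed by \eqref{eq:bound} is as follows:
\begin{equation*}
\begin{array}{c|cccc}
 d & 1 & 2 & 3 & 4 \\ \hline
 \text{largest } n & 9 & 6 & 4 & 3
\end{array}
\end{equation*}
The groups with $d \geq 2$ are cocompact, and every non-cocompact arithmetic
group in $O(1,n)$ is of simplest type with $d=1$.

\begin{example} \label{ex:forms}
Theorem \ref{thm:intro} applies to the integral orthogonal groups of
\begin{align*}
 & \sqrt{2}\, x_0^2-x_1^2-\cdots-x_n^2 && \text{over } \Z[\sqrt{2}]
   && (3 \leq n \leq 6), \\
 & x_0^2-x_1^2-\cdots-x_n^2 && \text{over } \Z && (3 \leq n \leq 9).
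\end{align*}
\end{example}

Passing to torsion-free subgroups of these groups and applying Propositions
\ref{prop:fixed} and \ref{prop:ergodic}, we obtain:

\begin{corollary} \label{cor:manifolds}
{\rm (1)} For $3 \leq n \leq 6$, there is a closed hyperbolic $n$-manifold
whose fundamental group embeds in $\DA$ in such a way that every non-trivial
element has only finitely many fixed points.

{\rm (2)} For $3 \leq n \leq 9$, there is a non-compact hyperbolic
$n$-manifold of finite volume whose fundamental group embeds in $\DA$ and acts
ergodically on $S^2$.
\end{corollary}

In all our examples the group acts on a real K3 surface $X$, and $\BH^n$ lies
in the ample cone of $X$ as a totally geodesic subspace.
For actions of this kind we find the exact limit on $n$.

\begin{theorem}[see Proposition \ref{prop:ten} and Theorem \ref{thm:bounds}]
Consider groups of automorphisms of a K3 surface $X$ which act as a lattice
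subgroup on a subspace of signature $(1,n)$ in $H^{1,1}(X,\R)$.
The largest possible value of $n$ is $10$. It is attained on a real K3
surface, and gives a faithful area-preserving real-analytic action on the
surface of genus $9$. If the group commutes with a real structure whose real
locus contains a sphere, then the largest possible value is $9$.
\end{theorem}

Let us compare these results with earlier work.
The passage from isometries of lattices to automorphisms and real structures
of K3 surfaces is classical; we follow Nikulin \cite{N}.
Bianchi groups, for which $n=3$, are realized on K3 surfaces in \cite{HO}.
The automorphism groups of general Enriques and Coble surfaces have finite
index in $O(U \oplus E_8) \subset O(1,9)$ \cite{BP,CDo}, and Cantat and
Dujardin point out that real Enriques surfaces give large groups preserving a
smooth measure on the real locus \cite[\S 2.1]{CD2}.
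Thus analytic actions on surfaces for this one commensurability class are
implicit in the literature, and we do not claim them as new.
It is also standard that restriction of scalars turns a form over a totally
real field into a rational form of signature $(1,d(n+1)-1)$
(cf.\ \cite[\S 2]{CD1}).
Combining these ideas gives an action when $X$ has no smooth rational curve.
But then its Picard number is at most $11$ \cite{Kov}, so that cocompact
groups with $n \geq 5$ cannot be reached in this way.

Our closed $5$- and $6$-manifolds come from surfaces with Picard numbers $12$
and $14$, which do contain smooth rational curves.
The new step is Proposition \ref{prop:walls}, which keeps the walls of all
these curves away from $\BH^n$.
A root whose wall meets $\BH^n$ has one of finitely many norms over the number
field. We exclude each of these norms by changing the ambient unimodular
lattice at one prime, in the manner of Kneser's neighbours \cite{Kn}.
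Only one prime ideal of degree one is involved each time, so the change uses
just $n$ dimensions of the orthogonal complement.

\subsection*{Structure of the paper}

Section \ref{sect:prelim} collects the facts that we need on lattices, K3
surfaces and arithmetic groups. Main Theorem is proved in Section
\ref{sect:main}, and the dynamics of the actions is studied in Section
\ref{sect:dynamics}. Section \ref{sect:example} contains the example with
$n=10$, and Section \ref{sect:bounds} the upper bounds.
The last section is an appendix on analytic area forms.

\section{Preliminaries} \label{sect:prelim}

\subsection{Convention}

The word \emph{lattice} means a free $\Z$-module of finite rank with a
non-degenerate integral symmetric bilinear form $\ANG{~,~}$.
A discrete subgroup of finite covolume in a Lie group is called a
\emph{lattice subgroup}. Subscripts $\Q$, $\R$ and $\C$ denote extension of
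scalars, and $L_p := L \otimes \Z_p$ for a prime $p$.
We write $\Sigma_g$ for the closed orientable surface of genus $g$.

\subsection{Lattices} \label{subsect:lattices}

A \emph{root} of a lattice $L$ is a vector $\delta \in L$ with
$\ANG{\delta,\delta}=-2$. We call $L$ \emph{hyperbolic} if its signature is
$(1,\rank L-1)$. The even unimodular lattices of signatures $(1,1)$ and
$(0,8)$ are denoted by $U$ and $E_8$, and $L(2)$ is $L$ with its form doubled.
Let $L^\vee$ be the dual of $L$, and let $\ell(L)$ be the least number of
generators of $L^\vee/L$. Set
\begin{equation}
 \tO(L) := \{ g \in O(L) \mid g \text{ acts trivially on } L^\vee/L \}.
\end{equation}

Suppose that $L$ is a primitive sublattice of a unimodular lattice $\Lambda$.
Then $\ell(L)=\ell(L^\bot) \leq \rank L^\bot$, and every $g \in \tO(L)$
extends to an isometry $\tilde{g}$ of $\Lambda$ which is the identity on
$L^\bot$ \cite[\S\S 1.5, 1.6]{N}.

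We use the following classical facts.
\begin{itemize}
\item[(Q1)]
Let $V$ and $W$ be non-degenerate quadratic spaces over $\Q$ with
$\dim W-\dim V \geq 3$. If $V_\R$ embeds isometrically in $W_\R$, then $V$
embeds isometrically in $W$ \cite[63:21, 66:3]{O}.
\item[(Q2)]
For odd $p$, a unimodular $\Z_p$-lattice is determined up to isometry by its
rank and its determinant in $\Z_p^\times/(\Z_p^\times)^2$ \cite[\S 92]{O}.
\item[(Q3)]
Let $N_0$ be a finitely generated $\Z$-submodule of full rank in a rational
vector space. There is another such submodule $N$ with arbitrarily prescribed
localizations of full rank at finitely many primes, and with $N_p=(N_0)_p$ at
the other primes \cite[81:14]{O}.
\item[(Q4)]
An indefinite lattice of rank $\geq 4$ represents every non-zero integer that
it represents over all $\Z_p$ \cite[Chapter 9, Theorem 1.5]{Cas}.
\end{itemize}

The next lemma is well known.

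\begin{lemma} \label{lem:root}
An even indefinite lattice $L$ with $\rank L \geq 4$ and
$\ell(L) \leq \rank L-2$ contains a root.
\end{lemma}
\begin{proof}
For each $p$, the Jordan decomposition of $L_p$ has a unimodular summand of
rank $\geq 2$. On this summand, the quadratic form $\frac12 \ANG{x,x}$ is
non-degenerate modulo $p$, so it takes the value $-1$ modulo $p$.
By Hensel's lemma it takes the value $-1$ over $\Z_p$. Now apply (Q4).
\end{proof}

\subsection{K3 surfaces} \label{subsect:k3}

Let $\Lambda$ be an even unimodular lattice of signature $(3,19)$.
It is isometric to $H^2(X,\Z)$ for every K3 surface $X$.
We write $\NS(X)=H^2(X,\Z) \cap H^{1,1}(X)$.
The following facts can be found in \cite[Chapter VIII]{BHPV} and
\cite[Chapters 7, 8]{H}.
\begin{itemize}
\item[(K1)]
The K\"ahler cone of $X$ is a connected component of the set of classes in
$H^{1,1}(X,\R)$ which have positive square and are orthogonal to no root of
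$\NS(X)$.
\item[(K2)]
A Hodge isometry $H^2(X',\Z) \to H^2(X,\Z)$ which sends a K\"ahler class to a
K\"ahler class is induced by a unique isomorphism $X \to X'$.
\item[(K3)]
Let $\Omega \in \Lambda_\C$ and $h \in \Lambda_\R$ satisfy
$\ANG{\Omega,\Omega}=\ANG{\Omega,h}=0$, $\ANG{\Omega,\overline{\Omega}}>0$ and
$\ANG{h,h}>0$. If no root of $\Lambda$ is orthogonal to both $\Omega$ and $h$,
then there are a K3 surface $X$ and an isometry $H^2(X,\Z) \cong \Lambda$
under which $\Omega$ is the class of a holomorphic $2$-form and $h$ is a
K\"ahler class.
\end{itemize}

A \emph{real structure} on $X$ is an anti-holomorphic involution $\sigma$.
Its fixed set $X(\R)$ is a real-analytic surface, and
$T_zX=T_zX(\R) \otimes \C$ for $z \in X(\R)$.
Let $\Lambda^+$ and $\Lambda^-$ be the sublattices of $H^2(X,\Z)$ on which
$\sigma^*$ is $+1$ and $-1$.

\begin{theorem}[Nikulin {\cite[\S 3.10]{N}}] \label{thm:nikulin}
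The lattice $\Lambda^+$ is hyperbolic, and
$(\Lambda^+)^\vee/\Lambda^+ \cong (\Z/2\Z)^a$ for some $a$.
Set $r := \rank \Lambda^+$. Then $X(\R)$ is the disjoint union of $\Sigma_g$
and $k$ spheres, where
\begin{equation}
 g=\frac{22-r-a}{2}, \qquad k=\frac{r-a}{2},
\end{equation}
with two exceptions. If $(r,a)=(10,10)$, then $X(\R)$ may instead be empty,
and if $(r,a)=(10,8)$, then it may instead be a union of two tori.
\end{theorem}

\subsection{Arithmetic groups} \label{subsect:arith}

Let $F$ be a totally real number field of degree $d$, with ring of integers
$\sO$ and embeddings $\tau_1,\ldots,\tau_d \colon F \to \R$.
Let $V$ be an $F$-vector space of dimension $n+1$ with a symmetric bilinear
form $f$, and set $V_i := V \otimes_{F,\tau_i} \R$.
We call $(V,f)$ \emph{admissible} if $V_1$ has signature $(1,n)$ and
$V_2,\ldots,V_d$ are negative definite.

Fix a connected component $\sC$ of the set of positive vectors in $V_1$, so
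that $\sC/\R_{>0}=\BH^n$. Let $O^+(V)$ be the group of $F$-linear isometries
of $V$ which preserve $\sC$. The stabilizer in $O^+(V)$ of a finitely
generated $\Z$-submodule of full rank is a lattice subgroup of
$O(V_1) \cong O(1,n)$, and its commensurability class does not depend on the
submodule. It is cocompact if and only if $f$ is anisotropic, which is always
the case for $d \geq 2$. The groups in these commensurability classes are the
\emph{arithmetic groups of simplest type}. See \cite[Chapters 5, 6]{WM}.

We regard $V$ also as a quadratic space over $\Q$, with the form
\begin{equation}
 \ANG{x,y} := \Tr_{F/\Q} f(x,y).
\end{equation}
Then $V \otimes_\Q \R=V_1 \oplus \cdots \oplus V_d$ is an orthogonal sum, of
signature $(1,d(n+1)-1)$.

\begin{lemma} \label{lem:wall}
If a non-zero vector $\delta \in V$ is orthogonal to a point of $\sC$, then
$f(\delta,\delta)$ is totally negative.
\end{lemma}
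\begin{proof}
The image $\delta_i$ of $\delta$ in $V_i$ is non-zero for every $i$, and its
square is $\tau_i f(\delta,\delta)$. This is negative for $i \geq 2$.
It is negative for $i=1$ because $\delta_1$ is orthogonal to a positive vector
of $V_1$.
\end{proof}

\section{Proof of Main Theorem} \label{sect:main}

\subsection{Statement of Main Theorem}

\begin{theorem}[Main Theorem] \label{thm:MAIN}
Let $(V,f)$ be admissible, with $n \geq 3$ and $(d+1)(n+1) \leq 21$.
Then there are an even lattice $L \subset V$ of full rank and a projective K3
surface $X$ with a real structure $\sigma$, with the following properties.
\begin{itemize}
\item[(1)]
$\NS(X)=L$, and $\sC$ is contained in the K\"ahler cone of $X$.
\item[(2)]
$X(\R)$ is the disjoint union of a sphere $S$ and a surface of genus $10$.
\item[(3)]
The arithmetic group
\begin{equation}
 \Gamma_L := \{ g \in O^+(V) \mid g(L)=L, ~ g|_L \in \tO(L) \}
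\end{equation}
acts on $X$ by automorphisms which commute with $\sigma$ and induce the given
action on $L$.
\item[(4)]
The action of $\Gamma_L$ on $S$ is faithful, and a real-analytic
diffeomorphism $S \to S^2$ conjugates it into $\DA$.
\end{itemize}
\end{theorem}

Since $\Gamma_L$ belongs to the commensurability class defined by $(V,f)$,
this implies Theorem \ref{thm:intro}.

\subsection{Removing the walls} \label{subsect:walls}

\begin{proposition} \label{prop:walls}
Under the assumptions of Theorem \ref{thm:MAIN}, there are an even unimodular
lattice $N$ of signature $(2,18)$ and an isometric embedding $V \subset N_\Q$
such that no root of $L := V \cap N$ is orthogonal to a point of $\sC$.
\end{proposition}
\begin{proof}
Set $m := 20-d(n+1)$. Our assumption says that $m \geq n \geq 3$.
If $d=1$, then $n \leq 9$, and hence $m \geq n+1$.

{\bf Step 1: a rational embedding.}
Let $N_0 := U^{\oplus 2} \oplus E_8^{\oplus 2}$. By (Q1), we may assume that
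$V \subset (N_0)_\Q$. The orthogonal complement of $V$ has signature
$(1,m-1)$. Set $L_0 := V \cap N_0$ and
\begin{equation}
 B := \{ f(\delta,\delta) \mid \delta \text{ is a root of } L_0
 \text{ and } f(\delta,\delta) \text{ is totally negative} \}.
\end{equation}
The elements of $B$ lie in a fixed fractional ideal of $F$. They have trace
$-2$, so all their conjugates lie in $[-2,0)$. Therefore $B$ is finite.

{\bf Step 2: choice of primes.}
Choose an orthogonal $F$-basis $v_0,\ldots,v_n$ of $V$ and an orthogonal
$\Q$-basis $w_1,\ldots,w_m$ of $V^\bot$. Set
\begin{equation}
 \alpha_i := f(v_i,v_i), \qquad b_j := \ANG{w_j,w_j}, \qquad
 \nu := \alpha_0 \cdots \alpha_n \cdot (-b_1) \cdots (-b_n) \in F^\times.
\end{equation}
We may assume that $\nu$ is positive at some real place.
For $d \geq 2$ this is automatic, because $\alpha_0 \cdots \alpha_n$ has
opposite signs at $\tau_1$ and $\tau_2$.
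For $d=1$ we have $m>n$ and exactly one $b_j$ is positive, so we can obtain
either sign of $\nu$ by reordering the $w_j$.
It follows that $\nu\beta$ is not a square in $F$ for any $\beta \in B$.

Set $M := \bigoplus_i \sO v_i$. Call an odd prime $p$ \emph{good} if it is
unramified in $F$, if all the $\alpha_i$, all the $b_j$ and all the elements
of $B$ are units at the primes above $p$, and if
\begin{equation} \label{eq:good}
 (N_0)_p = M_p \oplus \Z_p w_1 \oplus \cdots \oplus \Z_p w_m.
\end{equation}
All but finitely many primes are good. The primes of $F$ which are inert in
$F(\sqrt{\nu\beta})$ have density $1/2$, and the primes of degree one have
density $1$. Hence, for each $\beta \in B$, we can choose a prime $\fp_\beta$
of degree one, lying above a good prime $p_\beta$, such that
\begin{equation} \label{eq:nonsquare}
 \nu\beta \text{ is not a square modulo } \fp_\beta.
\end{equation}
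We make these choices so that the $p_\beta$ are pairwise distinct.

{\bf Step 3: the local modification.}
Fix $\beta \in B$ and write $\fp=\fp_\beta$ and $p=p_\beta$.
We have $\sO \otimes \Z_p=\sO_\fp \times \sO'$, where $\sO_\fp=\Z_p$ and
$\sO'$ is the product of the other completions above $p$.
This gives an orthogonal decomposition $M_p=M_\fp \oplus M'$.
If $x \in V$ has component $x_\fp$ in $M_\fp \otimes \Q_p$, then
\begin{equation} \label{eq:component}
 f(x,x)=\ANG{x_\fp,x_\fp} \quad \text{in } F_\fp=\Q_p.
\end{equation}
The $\Z_p$-lattice $M_\fp$ is unimodular of rank $n+1$ and determinant
$\alpha_0 \cdots \alpha_n$. By (Q2) and the definition of $\nu$, it has an
orthogonal basis $u_0,\ldots,u_n$ with
\begin{equation}
 \ANG{u_0,u_0}=\nu, \qquad \ANG{u_j,u_j}=-b_j \quad (1 \leq j \leq n).
\end{equation}
For $1 \leq j \leq n$, the vectors $u_j+w_j$ and $u_j-w_j$ are isotropic, and
their product is the unit $-2b_j$. Thus
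\begin{equation}
 H_j := \Z_p \, p^{-1}(u_j+w_j) + \Z_p \, p(u_j-w_j)
\end{equation}
is a unimodular lattice in the plane $\Q_p u_j \oplus \Q_p w_j$. A vector
$s p^{-1}(u_j+w_j)+t p(u_j-w_j)$ has no $w_j$-component if and only if
$s=tp^2$, and in that case it equals $2tp\,u_j$. Hence
\begin{equation} \label{eq:Hj}
 H_j \cap \Q_p u_j = p\,\Z_p u_j.
\end{equation}
Define
\begin{equation}
 N^{(p)} := \Z_p u_0 \oplus H_1 \oplus \cdots \oplus H_n \oplus M'
 \oplus \bigoplus_{j>n} \Z_p w_j \subset N_0 \otimes \Q_p.
\end{equation}
This is an orthogonal sum of unimodular $\Z_p$-lattices; note that $M'$ is an
orthogonal summand of $(N_0)_p$ by \eqref{eq:good}. By \eqref{eq:Hj},
\begin{equation} \label{eq:Lp}
 N^{(p)} \cap (V \otimes \Q_p)
 = \Z_p u_0 \oplus p\,\Z_p u_1 \oplus \cdots \oplus p\,\Z_p u_n \oplus M'
 \subset M_p=(L_0)_p.
\end{equation}

{\bf Step 4: conclusion.}
By (Q3), there is $N \subset (N_0)_\Q$ such that $N_p=N^{(p)}$ for
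$p=p_\beta$ ($\beta \in B$) and $N_p=(N_0)_p$ for all other $p$.
It is a unimodular lattice of signature $(2,18)$, and it is even because
nothing was changed at $2$. Set $L := V \cap N$.
By \eqref{eq:Lp}, we have $L \subset L_0$.

Suppose that a root $\delta \in L$ is orthogonal to a point of $\sC$.
By Lemma \ref{lem:wall}, the element $\beta := f(\delta,\delta)$ belongs to
$B$. Applying \eqref{eq:component} and \eqref{eq:Lp} at $\fp_\beta$, we find
$\beta \equiv \nu t^2 \bmod \fp_\beta$ for some $t \in \Z_{p_\beta}$.
This contradicts \eqref{eq:nonsquare}.
\end{proof}

\subsection{Real K3 surfaces with a group action} \label{subsect:real}

The following is a standard application of the Torelli theorem.
We give the proof in the form in which we need it.

\begin{proposition} \label{prop:real}
Let $c$ be an isometric involution of $\Lambda$ with eigenlattices
$\Lambda^+$ and $\Lambda^-$, where $\Lambda^+$ is hyperbolic.
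Let $L \subset \Lambda^-$ be a primitive hyperbolic sublattice.
Let $\sC \subset L_\R$ be a non-empty connected set of vectors of positive
square, none of which is orthogonal to a root of $L$, and let
$\Gamma \subset \tO(L)$ be a subgroup preserving $\sC$.

Then there are a projective K3 surface $X$, a real structure $\sigma$ and an
identification $H^2(X,\Z)=\Lambda$ such that:
\begin{itemize}
\item[(1)]
$\NS(X)=L$, $\sigma^*=c$, and $\sC$ consists of K\"ahler classes;
\item[(2)]
$\Gamma$ acts on $X$ by automorphisms $\varphi_g$ which commute with $\sigma$
and satisfy $(\varphi_g^{-1})^*=\tilde{g}$;
\item[(3)]
$\Gamma$ preserves a real-analytic area form on $X(\R)$, and acts faithfully
on every $\Gamma$-invariant component of $X(\R)$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $T$ be the orthogonal complement of $L$ in $\Lambda^-$.
Since $\Lambda$ has signature $(3,19)$, the lattice $T$ is hyperbolic.
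Choose $x \in \Lambda^+_\R$ and $y \in T_\R$ of square $1$ such that $x$ is
orthogonal to no non-zero vector of $\Lambda^+$, and $y$ is orthogonal to no
non-zero vector of $T$. This only excludes countably many hyperplanes.
The vector $\Omega := x+\sqrt{-1}\,y$ satisfies
\begin{equation}
 \ANG{\Omega,\Omega}=0, \quad \ANG{\Omega,\overline{\Omega}}=2, \quad
 \Omega^\bot \cap \Lambda=L, \quad c(\Omega)=\overline{\Omega}.
\end{equation}
Take $h \in \sC$. By (K3), there is a K3 surface $X$ on which $\Omega$ is a
holomorphic $2$-form and $h$ is a K\"ahler class.
We have $\NS(X)=L$, so $X$ is projective.
By (K1) and the connectedness of $\sC$, every element of $\sC$ is a K\"ahler
class.

Let $\overline{X}$ be $X$ with the conjugate complex structure.
It has the same intersection form, its holomorphic $2$-form is
$\overline{\Omega}$, and $-h$ is a K\"ahler class on it.
We have $c(\overline{\Omega})=\Omega$ and $c(-h)=h$.
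By (K2), there is an isomorphism $\sigma \colon X \to \overline{X}$ with
$\sigma^*=c$. Its square is an automorphism of $X$ acting trivially on
$\Lambda$, so it is the identity. This proves (1).

For $g \in \Gamma$, the isometry $\tilde{g}$ fixes $\Omega$ and preserves
$\sC$. By (K2), we have $\tilde{g}=(\varphi_g^{-1})^*$ for a unique
$\varphi_g \in \Aut(X)$, and $g \mapsto \varphi_g$ is an injective
homomorphism. Since $c=-1$ on $L$, the isometries $\tilde{g}$ and $c$ commute.
Thus the automorphisms $\sigma\varphi_g\sigma$ and $\varphi_g$ have the same
action on $\Lambda$, and they are equal. This proves (2).

The equalities $\sigma^*\Omega=\overline{\Omega}$ and
$\varphi_g^*\Omega=\Omega$ hold for differential forms, because a holomorphic
$2$-form is determined by its class.
Hence $\Omega$ restricts to a real and $\Gamma$-invariant analytic $2$-form on
$X(\R)$. It vanishes nowhere, since $T_zX=T_zX(\R) \otimes \C$.
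Finally, suppose that $\varphi_g$ is the identity on a component of $X(\R)$.
Near a point of this component, the pair $(X,X(\R))$ is isomorphic to
$(\C^2,\R^2)$. By the identity theorem, $\varphi_g$ is the identity of $X$, so
that $g=1$. This proves (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:MAIN}}

Take $N$ and $L$ as in Proposition \ref{prop:walls}, and set
\begin{equation}
 \Lambda := U \oplus N, \qquad c := {\rm id}_U \oplus (-{\rm id}_N).
\end{equation}
The lattice $L$ is hyperbolic and primitive in $\Lambda^-=N$.
We apply Proposition \ref{prop:real} to the cone
$\sC \subset V_1 \subset L_\R$ and the group $\Gamma_L$.
This gives (1) and (3).
Since $\Lambda^+=U$, we have $(r,a)=(2,0)$, and (2) follows from Theorem
\ref{thm:nikulin}.

The two components of $X(\R)$ are not homeomorphic, so $\Gamma_L$ preserves
the sphere $S$. By Proposition \ref{prop:real}(3), it acts faithfully on $S$
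and preserves a real-analytic area form.
Now (4) follows from Lemma \ref{lem:moser}. \qed

\section{Application to dynamics on the sphere} \label{sect:dynamics}

In this section $X$, $S$ and $\Gamma_L$ are as in Theorem \ref{thm:MAIN}, and
$\varphi_g$ is the automorphism of $X$ given by $g \in \Gamma_L$.

\subsection{Fixed points}

\begin{proposition} \label{prop:fixed}
If $g \in \Gamma_L$ is a loxodromic isometry of $\BH^n$, then $\varphi_g$ has
only finitely many fixed points on $X$, and hence on $S$.
\end{proposition}
\begin{proof}
The fixed locus is algebraic. If it is infinite, then it contains a curve $C$,
and $g$ fixes the class $[C] \in L$.
Let $\xi_+$ and $\xi_-$ be eigenvectors of $g$ in the closure of $\sC$, with
eigenvalues $\lambda$ and $\lambda^{-1}$, where $\lambda>1$.
Both are orthogonal to $[C]$. But $\xi_+ + \xi_-$ belongs to $\sC$, so it is a
K\"ahler class. This is a contradiction.
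\end{proof}

Every non-trivial element of a torsion-free cocompact lattice subgroup is
loxodromic. Thus we obtain Corollary \ref{cor:manifolds}(1).

\subsection{Ergodicity}

The argument with two fibrations in the next proof is due to Cantat \cite{Ca}.
The proposition gives Corollary \ref{cor:manifolds}(2).

\begin{proposition} \label{prop:ergodic}
Suppose that $F=\Q$ and that $f$ is isotropic. Then every subgroup $\Gamma$ of
finite index in $\Gamma_L$ acts ergodically on $S$.
\end{proposition}
\begin{proof}
Here $\sC$ is the whole positive cone of $L_\R$, and $\Gamma$ has finite index
in $O(L)$. Let $A \subset S$ be a $\Gamma$-invariant measurable set.

Let $e \in L$ be a primitive isotropic vector in the closure of $\sC$.
It is nef, so it is the class of the fibres of a genus one fibration
$\pi_e \colon X \to \BP^1$ \cite[Chapter 2]{H}.
The group $\Gamma$ contains a non-trivial unipotent element $g$ fixing $e$.
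After replacing $g$ by a power, $\varphi_g$ preserves every fibre of $\pi_e$
and acts on the smooth fibres by translations \cite[\S 3.1]{CD2}.
Each non-trivial power of $\varphi_g$ is the identity on only finitely many
fibres. Thus the translation has infinite order on all but countably many
fibres.

Since $\sigma^*e=-e$, the involution $\sigma$ permutes the fibres.
If a smooth fibre $E$ meets $S$, then $\sigma$ preserves $E$, and $E \cap S$
consists of one or two circles. On each of them $\varphi_g^2$ is a rotation,
which is irrational for all but countably many $E$.
By Fubini's theorem, almost every such circle meets $A$ in a set of zero or
full measure. So, near any point of $S$ which lies on a smooth fibre, the
indicator function $1_A$ agrees almost everywhere with a function of $\pi_e$.

Let $X^\circ$ be the set of $z \in X$ for which there are two such vectors $e$
and $e'$ whose fibres through $z$ are smooth and transverse at $z$.
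It is non-empty, Zariski open and $\Gamma$-invariant.
If its complement contained curves, the sum of their classes would be a
non-zero $\Gamma$-invariant vector of $L$, which is impossible.
Hence the complement is finite, and $S \cap X^\circ$ is connected.
Near each point of $S \cap X^\circ$, some pair $(\pi_e,\pi_{e'})$ is a system
of local coordinates on $S$. Therefore $1_A$ is almost everywhere constant
near this point. It follows that $A$ has zero or full area.
\end{proof}

\section{Example: $U(2) \oplus E_8(2) \oplus \ANG{-4}$} \label{sect:example}

One more dimension can be reached if the sphere is replaced by another
surface.

\begin{proposition} \label{prop:ten}
Let $L=U(2) \oplus E_8(2) \oplus \ANG{-4}$, and let $\Gamma \subset \tO(L)$ be
the subgroup preserving the positive cone. Then $\Gamma$ is a lattice subgroup
of $O(1,10)$. It acts on a real K3 surface $X$ with $\NS(X)=L$ and
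$X(\R) \cong \Sigma_9$, and the action on $X(\R)$ is faithful, real-analytic
and area-preserving.
\end{proposition}
\begin{proof}
Write
$\Lambda=(U \oplus E_8) \oplus (U \oplus E_8) \oplus U$ and define
\begin{equation}
 c(u,w;\,u',w';\,z) := (-u',-w;\,-u,-w';\,-z).
\end{equation}
Then $\Lambda^+=\{(u,0;\,-u,0;\,0)\} \cong U(2)$, so that $(r,a)=(2,2)$.
Choose a primitive vector $z_0 \in U$ of square $-4$.
The vectors $(u,w;\,u,w;\,kz_0)$ with $u \in U$, $w \in E_8$ and $k \in \Z$
form a primitive sublattice of $\Lambda^-$ which is isometric to $L$.
All squares in $L$ are divisible by $4$, so $L$ has no roots.
We apply Proposition \ref{prop:real} with $\sC$ the positive cone of $L_\R$.
By Theorem \ref{thm:nikulin}, the real locus is connected and has genus $9$.
\end{proof}

\section{Upper bounds} \label{sect:bounds}

\begin{theorem} \label{thm:bounds}
Let $X$ be a K3 surface and let $G \subset \Aut(X)$. Suppose that $G$
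preserves a subspace $W \subset H^{1,1}(X,\R)$ of signature $(1,n)$, and that
its image in $O(W)$ is a lattice subgroup. Then:
\begin{itemize}
\item[(1)]
$n \leq 10$;
\item[(2)]
if $G$ commutes with a real structure $\sigma$ and some component of $X(\R)$
is a sphere, then $n \leq 9$.
\end{itemize}
\end{theorem}
\begin{proof}
Assume $n \geq 10$. By the Borel density theorem, $W_\C$ is an irreducible
representation of $G$. Set $L := W \cap H^2(X,\Z)$.

{\bf Claim 1:} $L$ has no roots.
Let $h$ be a K\"ahler class and $h'$ its orthogonal projection to $W$.
Then $\ANG{h',h'}>0$. If $\delta \in L$ were a root, then by (K1) the numbers
$\ANG{g^*h',\delta}=\ANG{g^*h,\delta}$ would have the same sign for all
$g \in G$. An orbit of $G$ in $\BH^n$ would then lie in a half-space.
This is impossible, because the limit set of a lattice subgroup is the whole
sphere at infinity.

{\bf Claim 2:} If $W$ lies in a subspace of $H^2(X,\R)$ which is defined over
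$\Q$ and has dimension $<2(n+1)$, then $\rank L=n+1$.
Indeed, for every field automorphism $\tau$ of $\C$, the subspace $\tau(W_\C)$
is $G$-invariant, and it meets $W_\C$ non-trivially for dimension reasons.
By irreducibility it equals $W_\C$. Hence $W$ is defined over $\Q$.

We prove (1). If $n \geq 11$, then Claim 2 applies to $H^2(X,\R)$ and gives
$\rank L=n+1 \geq 12$. Thus $\ell(L) \leq \rank L^\bot \leq 10$.
By Lemma \ref{lem:root}, $L$ has a root, which contradicts Claim 1.

We prove (2). Suppose that $n=10$.
The $G$-invariant subspaces $W$ and $\sigma^*W$ of the $20$-dimensional space
$H^{1,1}(X,\R)$ meet non-trivially, so they are equal.
By irreducibility, $\sigma^*=\pm 1$ on $W$.
If $h$ is a K\"ahler class, then $h-\sigma^*h$ is an anti-invariant K\"ahler
class, and its projection to $W$ is non-zero.
Hence $W \subset \Lambda^-_\R$.
Since $\rank \Lambda^- \leq 21$, Claim 2 gives $\rank L=11$.

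The lattice $\Lambda^-$ has signature $(2,20-r)$ and contains $L$, so
$r \leq 10$. Thus $r+a \leq 20$, and the genus $g$ in Theorem
\ref{thm:nikulin} is positive.
As $X(\R)$ contains a sphere, we must have $r-a \geq 2$.
Therefore, for every $p$, the $\Z_p$-lattice $\Lambda^+_p \subset (L^\bot)_p$
contains a unimodular sublattice of rank $\geq 2$, and this sublattice splits
off from $(L^\bot)_p$. It follows that
$\ell(L)=\ell(L^\bot) \leq 11-2$.
Again Lemma \ref{lem:root} contradicts Claim 1.
\end{proof}

\begin{remark}
Both bounds are attained, by Proposition \ref{prop:ten} and Theorem
\ref{thm:MAIN}. They concern only the actions described in Theorem
\ref{thm:bounds}. We do not know whether $\DA$ contains a lattice subgroup of
$O(1,n)$ for some $n \geq 10$, or a cocompact one for some $n \geq 7$.
\end{remark}

\section{Appendix for area forms}

We record the analytic form of Moser's theorem \cite{Mo} used above.

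\begin{lemma} \label{lem:moser}
Let $S$ be a real-analytic submanifold of a complex projective space which is
homeomorphic to $S^2$, and let $\mu$ be a real-analytic area form on $S$.
Then there is a real-analytic diffeomorphism $S^2 \to S$ which pulls back
$\mu$ to a constant multiple of the round area form $\mu_0$.
\end{lemma}
\begin{proof}
The Fubini--Study metric restricts to a real-analytic metric on $S$.
Its isothermal coordinates are real-analytic, so the uniformization theorem
identifies $S$ analytically with $S^2$.
After multiplying $\mu$ by a constant, we have $\mu=\rho\mu_0$ for a positive
analytic function $\rho$ of mean $1$.
Let $u$ be a solution of $d{*}du=(\rho-1)\mu_0$, where $*$ is the Hodge
operator of the round metric. By elliptic regularity, $u$ is analytic.
Set $\mu_t := (1-t)\mu_0+t\mu$, and define a vector field $\xi_t$ by
$\iota_{\xi_t}\mu_t=-{*}du$.
It is analytic in all variables, so its flow $\psi_t$ is analytic. We have
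\begin{equation*}
 \frac{d}{dt}\,\psi_t^*\mu_t=\psi_t^*(d\iota_{\xi_t}\mu_t+\mu-\mu_0)=0,
\end{equation*}
and hence $\psi_1^*\mu=\mu_0$.
\end{proof}

\end{document}
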